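\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Bounds on the inhomogeneous approximation constant]
{A short proof of Pinner's lower bounds on the two-sided
inhomogeneous approximation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational and let $\rho(\alpha)$ be the supremum of
$\liminf_{|n|\to\infty}|n|\,\|n\alpha-\gamma\|$ over
$\gamma\notin\Z+\alpha\Z$. Pinner bounded $\rho(\alpha)$ from below, by an
explicit quantity of size $\frac14(1-3/R+O(R^{-2}))$, in terms of the liminf
$R$ of the nearest integer partial quotients of $\alpha$. We give a short
self-contained proof, with the same $\gamma$ and the same constants. It rests
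on a few linear inequalities that are preserved by each step of the continued
fraction. Applied to a slightly different expansion, the argument gives
$\rho(\alpha)\ge 1/24.249\ldots$ for every $\alpha$, improving Pinner's
$1/25.159\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an irrational real number, write $\|\cdot\|$ for the distance
to $\Z$, and put
\[
M(\alpha,\gamma):=\liminf_{|n|\to\infty}|n|\,\|n\alpha-\gamma\|,\qquad
\rho(\alpha):=\sup_{\gamma\notin\Z+\alpha\Z}M(\alpha,\gamma).
\]
Minkowski's theorem gives $\rho(\alpha)\le\frac14$. How far below $\frac14$ the
value can lie is governed by the small partial quotients in an expansion
\begin{equation}\label{cf}
\alpha=a_0+\cfrac{\ve_1}{a_1+\cfrac{\ve_2}{a_2+\cdots}},\qquad \ve_i=\pm1 .
\end{equation}
Such an expansion is produced by
\[
\alpha=a_0+x_0,\qquad 1/|x_{i-1}|=a_i+x_i,\qquad
\ve_{i+1}=\operatorname{sgn}x_i ,
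\]
and it is the \emph{nearest integer expansion} when the integers $a_i$ are
chosen to make $|x_i|<\frac12$. For that expansion Fukasawa \cite{Fuk} proved
that $\rho(\alpha)=\frac14$ precisely when $a_i\to\infty$.

Put $D_{-1}:=1$ and $D_i:=|x_0x_1\cdots x_i|$; this is $|q_i\alpha-p_i|$ for
the $i$th convergent $p_i/q_i$. Pinner \cite{Pin} considered the number
\begin{equation}\label{gamma}
\gamma_*:=\sum_{i=1}^\infty\tfrac12(a_i-1+\ve_i+\lambda_i)D_{i-1},
\end{equation}
where $\lambda_i=0$ if $a_i$ is even, and $\lambda_i=(-1)^j$ if $a_i$ is the
$j$th odd term of $a_1,a_2,\ldots$. His main result is the following.

\begin{theorem}[Pinner]\label{T1}
Let \eqref{cf} be the nearest integer expansion of $\alpha$, with
$R:=\liminf a_i$ finite. Then $\gamma_*\notin\Z+\alpha\Z$ and
\[
\rho(\alpha)\ge M(\alpha,\gamma_*)\ge
\begin{cases}
\dfrac1{2(\sqrt{13}+10)}=\dfrac1{27.211\ldots}, & R=2,\\[2.5ex]
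\dfrac1{20.487\ldots}, & R=3,\\[2.5ex]
\dfrac14\Bigl(1-\dfrac3R+\dfrac4{R^2}-\dfrac7{R^3}\Bigr), & R\ge4\text{ even},\\[2.5ex]
\dfrac14\Bigl(1-\dfrac3R+\dfrac3{R^2}-\dfrac6{R^3}\Bigr), & R\ge5\text{ odd}.
\end{cases}
\]
\end{theorem}

As in \cite{Pin}, we deduce this from a sharp bound for $M(\alpha,\gamma_*)$,
stated as Theorem~\ref{T3} below. The original proof quotes an exact formula
for $M(\alpha,\gamma)$ in terms of a digit expansion of $\gamma$. It then
minimizes that formula by following runs of extremal partial quotients of
arbitrary length, solving the associated recurrences, and examining each way
in which a run can end \cite[Lemmas 3 and 9--12]{Pin}. Paudel and Pinner
\cite{PP} later found a shorter argument, with better constants, for the
special case in which $R\ge3$ and all the signs are negative. It also starts
from the exact formula (see \cite{Pin01}), and also follows runs when $R$ is
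odd.

Here no runs are followed. The linear inequalities of Lemmas~\ref{future}
and~\ref{past} are checked one partial quotient at a time, and they already
contain the sharp constant. The exact formula and the theory of digit
expansions are replaced by a convexity argument, given in full. No earlier
result is used in the proofs.

Bounds valid for every $\alpha$ have a longer history. Davenport \cite{Dav}
proved $\rho(\alpha)\ge1/128$, and Ennola \cite{Enn} raised this to
$1/(16+6\sqrt6)=1/30.69\ldots$. By adjusting the expansion near the partial
quotients equal to $2$, Pinner \cite[Theorem 3]{Pin} reached
$1/25.159\ldots$, the best value that we have found in the literature. An
example of Pitman \cite{Pit} has $\rho(\alpha)=1/12.921\ldots$. We borrow
Pinner's idea of changing the expansion, but use one of the continued
fractions of Nakada \cite{Nak}. The proof of Theorem~\ref{T1} then carries
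over with small changes and gives a better constant.

\begin{theorem}\label{T2}
Let $w:=\frac12(\sqrt{10}-2)=0.5811\ldots$, and let \eqref{cf} be the
expansion of $\alpha$ with $w-1\le x_i<w$ for all $i$. Then the corresponding
$\gamma_*$ is not in $\Z+\alpha\Z$, and
\[
\rho(\alpha)\ge M(\alpha,\gamma_*)\ge
\frac{3}{18+(7+\sqrt{13})(2+\sqrt{10})}=\frac1{24.249\ldots}.
\]
\end{theorem}

\section{Notation}

In this section \eqref{cf} is either of the two expansions above. Write
$\alpha_k:=|x_k|$. Since $\alpha_k<w$, we have $a_k\ge2$ for $k\ge1$, and
$D_k$ decreases geometrically. Let $\omega_k:=(-1)^{j+1}$, where $j$ is the
number of odd terms among $a_1,\ldots,a_k$. Thus
$\lambda_k=\omega_{k-1}=-\omega_k$ for odd $a_k$, and $\omega_k=\omega_{k-1}$
for even $a_k$.

The part of the expansion beyond $k$ is recorded by $x_k$ and
\[
v_k:=\frac{\omega_k}{D_{k-1}}\sum_{i>k}\lambda_iD_{i-1}.
\]
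The nonzero terms of this series alternate in sign and decrease in size, so
\begin{equation}\label{v}
0\le v_k\le\alpha_k,\qquad
v_k=\begin{cases}\alpha_k(1-v_{k+1}),&a_{k+1}\text{ odd},\\
\alpha_kv_{k+1},&a_{k+1}\text{ even}.\end{cases}
\end{equation}
To record the part up to $k$, fix a starting index $h\ge0$. Put $y_h=u_h=0$
and, with the abbreviations $Y_k:=\ve_{k+1}y_k$ and $U_k:=\ve_{k+1}u_k$,
define for $k>h$
\begin{equation}\label{yu}
y_k:=\frac1{a_k+Y_{k-1}},\qquad
u_k:=\begin{cases}y_k(1+U_{k-1}),&a_k\text{ odd},\\
-y_kU_{k-1},&a_k\text{ even}.\end{cases}
\end{equation}
By induction $0\le y_k<1$. For $k\ge h$ we consider the four numbers
\begin{equation}\label{ABC}
\begin{gathered}
A_k:=\frac{(1-y_k+u_k)(1+x_k-v_k)}{1+x_ky_k},\qquad
B_k:=\frac{(1-y_k-u_k)(1+x_k+v_k)}{1+x_ky_k},\\
C_k^\pm:=\frac{(1+y_k\mp u_k)(1-x_k\mp v_k)}{1+x_ky_k}.
\end{gathered}
\end{equation}
Apart from a factor $4$ and the choice of $h$, these are the functions
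$s_1,\ldots,s_4$ of \cite{Pin}, where the coincidences in part (ii) below are
also used. Pinner suggests a link with the divided cells of Delone and of
Barnes and Swinnerton-Dyer \cite{BSD}. Part (i) is a form of their principle
that only the vertices of such cells matter, and we prove it directly.

\begin{lemma}\label{cells}
Suppose that all the factors in the numerators of \eqref{ABC} are positive
for every $k\ge h$.
\begin{enumerate}
\item[(i)] If $A_k,B_k,C_k^\pm\ge m>0$ for all $k\ge h$, then
$\gamma_*\notin\Z+\alpha\Z$ and $M(\alpha,\gamma_*)\ge m/4$.
\item[(ii)] Let $k>h$. If $a_k=2$, then $A_k$ and $B_k$ both occur among
$A_{k-1},B_{k-1},C^\pm_{k-1}$. If $a_k=3$, then $B_k$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma:=\{(n,n\alpha-l+\gamma_*):n,l\in\Z\}$, a translate of a lattice
of determinant $1$. Define vectors and points by
\begin{align*}
e_{-1}&=(0,1),\quad e_0=\ve_1(1,x_0),&
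\ve_{k+1}e_k&=e_{k-2}-a_ke_{k-1},\\
Z_0&=(0,\gamma_*)-\tfrac12(e_{-1}+\ve_1e_0),&
Z_k&=Z_{k-1}-\tfrac12\lambda_ke_{k-1}.
\end{align*}
Each pair $e_{k-1},e_k$ is a basis of the lattice, and $e_k$ has second
coordinate $D_k$. Let $\Pi_k$ be the parallelogram with vertices
$Z_k\pm\frac12e_{k-1}\pm\frac12e_k$. We have
\begin{equation}\label{step}
Z_k\pm\tfrac12(e_{k-1}+\ve_{k+1}e_k)
=Z_{k-1}\pm\tfrac12e_{k-2}-\tfrac12\bigl(\lambda_k\pm(a_k-1)\bigr)e_{k-1},
\end{equation}
and $\lambda_k\pm(a_k-1)$ is odd. By induction, then, all the vertices lie in
$\Gamma$. Moreover $\Pi_{k-1}$ and $\Pi_k$ both lie in the strip
\[
\Sigma_k:=Z_{k-1}+\R e_{k-1}+[-\tfrac12,\tfrac12]e_{k-2},
\]
which has no point of $\Gamma$ in its interior.

Since $(a_i-1+\ve_i)D_{i-1}=(D_{i-2}+\ve_iD_{i-1})-(D_{i-1}+\ve_{i+1}D_i)$,
the sum \eqref{gamma} telescopes to
$2\gamma_*=1+x_0+\sum_{i\ge1}\lambda_iD_{i-1}$. Hence $Z_k$ has second
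coordinate $\frac12\omega_kD_{k-1}v_k$. Now replace the coordinates $(n,z)$ by
$(\xi,z)$, where $\xi=n+bz+b'$, choosing $b,b'$ so that $e_{h-1}$ and $Z_h$
have first coordinate $0$. Areas are unchanged. For $k\ge h$ there is then a
real number $F_k$ with
\begin{gather*}
e_{k-1}=(F_ky_k,\,D_{k-1}),\qquad \ve_{k+1}e_k=(-F_k,\,D_{k-1}x_k),\\
Z_k=\tfrac12\omega_k(F_ku_k,\,D_{k-1}v_k).
\end{gather*}
This is clear for $k=h$, and follows inductively from \eqref{yu} with
$F_k=-\ve_kF_{k-1}/y_k$. Taking the determinant gives
$|F_k|D_{k-1}(1+x_ky_k)=1$. The vertices of $\Pi_k$ are, for
$\sigma,\tau=\pm1$,
\begin{multline*}
Z_k+\tfrac12\omega_k(\sigma e_{k-1}+\tau\ve_{k+1}e_k)\\
=\tfrac12\omega_k\bigl(-\tau F_k(1-\sigma\tau y_k-\tau u_k),\;
\sigma D_{k-1}(1+\sigma\tau x_k+\sigma v_k)\bigr).
\end{multline*}
So there is one vertex in each open quadrant, and the values of $4|\xi z|$ at
the vertices are $B_k$ (for $\sigma=\tau=1$), $A_k$ (for $\sigma=\tau=-1$) and
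$C_k^\pm$. By \eqref{step}, the vertices with $\sigma=\tau$ are vertices of
$\Pi_{k-1}$ when $a_k=2$. The one with $\sigma=\tau=1$ is also a vertex of
$\Pi_{k-1}$ when $a_k=3$, because then $\lambda_k=-\omega_k$. This proves (ii).

For (i), the vertices of $\Pi_k$ have $z\to0$ and $|\xi z|\ge m/4$, so they
have $|\xi|\to\infty$. Any given point of the axis $z=0$ is therefore interior
to $\Pi_k$ for large $k$, and cannot belong to $\Gamma$. Thus
$\gamma_*\notin\Z+\alpha\Z$.

Let $P=(\xi,z)\in\Gamma$ have $|z|\le\frac12$ and $|\xi|$ large, and let
$V_k=(\xi_k,z_k)$ be the vertex of $\Pi_k$ in the same quadrant as $P$. Then
$0<|z/\xi|<|z_h/\xi_h|$, while $z_k/\xi_k\to0$. Hence
$P=sV_{k-1}+tV_k$ for some $k>h$ and some $s,t\ge0$. The strip $\Sigma_k$
contains $V_{k-1}$ and $V_k$, and its interior contains the origin but not $P$.
So $s+t\ge1$, and Cauchy's inequality gives
\[
\sqrt{|\xi z|}\ge s\sqrt{|\xi_{k-1}z_{k-1}|}+t\sqrt{|\xi_kz_k|}\ge\sqrt{m/4}.
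\]
As $\xi=n+O(1)$ for these points, $M(\alpha,\gamma_*)\ge m/4$.
\end{proof}

\section{The refined bound}

Given an integer $R\ge2$, let $R_*$ be the least odd integer $\ge R$ and $d$
the least even integer $\ge\max\{R,4\}$, so that $d=R_*\pm1$. Define
$\theta,\phi\in(0,\frac12]$ by
\[
\theta=\frac1{R_*+\theta},\qquad
\phi=\frac1{d-\phi}\ \text{ if }R\ge3,\qquad \phi=\frac12\ \text{ if }R=2,
\]
and put
\begin{equation}\label{consts}
\begin{gathered}
\delta:=\frac1{R_*-\phi},\qquad
\kappa:=\frac1{R_*-1+\theta}=\frac\theta{1-\theta},\\
\mu:=\frac{d-1-\kappa\theta}{d+\theta-\delta}
=1-\frac{1+\kappa-\delta}{d+\theta-\delta},\qquad m:=(1-2\delta)\mu .
\end{gathered}
\end{equation}
We shall often use $\kappa=\theta(1+\kappa)$ and $R_*\kappa=1+\theta$. From
the definitions $\theta<\delta<\kappa<\frac12$, and therefore
\begin{equation}\label{mu}
\frac1{R_*+1}\le\frac1d<1-\mu<\frac{1+\kappa}d<\frac38 .
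\end{equation}
When $R_*\ge5$ we also have $\theta<\frac15$ and $\kappa<\frac14$.

\begin{theorem}[Pinner]\label{T3}
If the nearest integer expansion of $\alpha$ has $a_i\ge R\ge2$ for all large
$i$, then $\gamma_*\notin\Z+\alpha\Z$ and $M(\alpha,\gamma_*)\ge m/4$.
\end{theorem}

The number $m/4$ is the constant $M_1$ of \cite[Theorem 4]{Pin}, where
examples show that it cannot be increased for this $\gamma_*$. Letting
$R\to\infty$ gives $M(\alpha,\gamma_*)=\frac14$ when $a_i\to\infty$.

\section{Proofs}

\subsection*{Proof of Theorem \ref{T1}}
We evaluate the bound of Theorem~\ref{T3}. When $R_*=3$ we have $d=4$,
$\theta=\frac12(\sqrt{13}-3)$ and $3-\kappa\theta=\frac23(4+\theta)$, so that
\begin{equation}\label{small}
\frac4m=6+\frac{7+\sqrt{13}}{1-\phi}.
\end{equation}
The values $\phi=\frac12$ and $\phi=2-\sqrt3$ give the cases $R=2$ and $R=3$.

Let $R\ge4$. We have $\delta>\theta$ and
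$\kappa\theta=\theta(1+\theta)/R_*<(R_*+1)/R_*^3\le d/R^3$, so
$\mu>1-1/d-1/R^3$. If $R$ is odd, then $\phi<1/(R+1/R)$, whence
$\delta<1/R+1/R^3$ and
\[
m>\Bigl(1-\frac2R\Bigr)\Bigl(1-\frac1{R+1}\Bigr)-\frac3{R^3}
>1-\frac3R+\frac3{R^2}-\frac6{R^3}.
\]
If $R$ is even, then $\phi<1/(R-1)$, whence
$\delta<(R-1)/(R^2-2)<1/R-1/R^2+2/R^3$ and
\[
m>\Bigl(1-\frac2R+\frac2{R^2}\Bigr)\Bigl(1-\frac1R\Bigr)-\frac5{R^3}
=1-\frac3R+\frac4{R^2}-\frac7{R^3}. \qquad\blacksquare
\]

\subsection*{Lemmas for Theorem \ref{T3}}
We now take the nearest integer expansion, and choose $h$ so that $a_i\ge R$
for $i>h$. Note that $a_k=2$ forces $\ve_{k+1}=1$.

\begin{lemma}\label{future}
For all $k\ge h$,
\[
x_k+v_k\ge-\phi,\qquad v_k\le\delta,\qquad \alpha_k+v_k\le2\delta .
\]
\end{lemma}

\begin{proof}
Write $a,x',v'$ for $a_{k+1},x_{k+1},v_{k+1}$, so that $\alpha_k=1/(a+x')$.
Let $T:=\sup_{k\ge h}(\alpha_k-v_k)$, which lies in $[0,\frac12]$. For the
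first inequality it suffices to show that $T\le\phi$, and we may assume
$R\ge3$. By \eqref{v},
\[
\alpha_k-v_k=
\begin{cases}
\dfrac{v'}{a+x'}\le\dfrac1{2R_*-1}\le\dfrac1d,& a\text{ odd},\\[2.5ex]
\dfrac{1-v'}{a+x'}\le\dfrac{1-v'}{d-T-v'}\le\dfrac1{d-T},& a\text{ even}.
\end{cases}
\]
Thus $T(d-T)\le1=\phi(d-\phi)$, and so $T\le\phi$.

If $a$ is odd, the first inequality at $k+1$ gives
\[
2v_k\le\alpha_k+v_k=\frac{2-v'}{a+x'}\le\frac{2-v'}{R_*-\phi-v'}\le2\delta .
\]
If $a$ is even then $v_k\le v'$, and $v_k=0$ if no odd partial quotient
follows. Hence $v_k\le\delta$ for every $k\ge h$. Finally, for even $a$ we have
$\alpha_k\le2/(R_*+1)$. This is clear if $R_*=3$, and otherwise follows from
$a+x'\ge R_*-\frac32$. Therefore
$\alpha_k+v_k=\alpha_k(1+v')\le2(1+\delta)/(R_*+1)\le2\delta$.
\end{proof}

The bound $|U_k|\le\kappa$ in the next lemma appears in \cite[Lemma 3]{Pin}.
The gain comes from carrying one more linear inequality through the induction.

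\begin{lemma}\label{past}
Let $L:=\kappa$ if $R_*=3$, and $L:=\frac5{12}$ otherwise. For all $k\ge h$,
\begin{equation}\label{inv}
Y_k\ge-\tfrac12,\qquad |U_k|\le\kappa,\qquad U_k-LY_k\le\kappa-L\theta .
\end{equation}
Consequently, if $p\ge0$ and $q\ge q_0\ge1$, then
\begin{equation}\label{worst}
\frac{p+U_k}{q+Y_k}\le c:=\frac{p+\kappa}{q_0+\theta},
\qquad\text{provided that }c\le L .
\end{equation}
\end{lemma}

\begin{proof}
The last two inequalities in \eqref{inv} give $U_k-cY_k\le\kappa-c\theta$ for
$0\le c\le L$. Hence $p+U_k\le c(q_0+Y_k)$, and \eqref{worst} follows from
\eqref{inv}. Next, $\kappa\le L<\frac12$ and
\begin{equation}\label{L}
\frac{L+\kappa}{d+\theta}\le\kappa-L\theta .
\end{equation}
Indeed, for $R_*=3$ the left side is less than $\kappa/2$ and the right side is
$\kappa(1-\theta)$. For $R_*\ge5$ the left side is at most $\kappa(L+\kappa)$
and the right side is $\kappa(1-L+L\theta)$. So it is enough to observe that
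$\kappa-L\theta=\theta(1+\kappa-L)<\frac15\cdot\frac56=1-2L$.

Now \eqref{inv} holds for $k=h$. Assume it for $k-1$, and write
$a,y,u,Y,U$ for $a_k,y_k,u_k,Y_{k-1},U_{k-1}$. If $\ve_{k+1}=-1$, then
$a\ge3$ and $y\le\frac25$. This gives $Y_k\ge-\frac12$.

Suppose that $a$ is odd. By \eqref{worst},
\[
0<u=\frac{1+U}{a+Y}\le\frac{1+\kappa}{R_*+\theta}=\kappa .
\]
Since $L<1+U\le1+\kappa$, it follows that
\[
0<u-Ly=u\Bigl(1-\frac L{1+U}\Bigr)\le\kappa\Bigl(1-\frac L{1+\kappa}\Bigr)
=\kappa-L\theta ,
\]
which gives \eqref{inv} for either sign of $\ve_{k+1}$.

Suppose that $a$ is even. Then $|u|\le\kappa y\le\kappa$ and $u-Ly\le0$, which
settles the case $\ve_{k+1}=1$. If $\ve_{k+1}=-1$, then $a\ge d$, and
\eqref{worst} and \eqref{L} give
\[
U_k-LY_k=\frac{L+U}{a+Y}\le\frac{L+\kappa}{d+\theta}\le\kappa-L\theta .
\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{T3}}
We apply Lemma~\ref{cells}. Drop the index $k$ from $a,x,v,y,u$, and write
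$Y,U$ for $Y_{k-1},U_{k-1}$. For $k>h$, Lemma~\ref{past} and \eqref{yu} give
\begin{equation}\label{crude}
y\le\frac1{a-\frac12},\qquad |u|\le\min\{\kappa,(1+\kappa)y\},\qquad
|u|\le\kappa y\ \text{ if $a$ is even}.
\end{equation}
In particular $y+|u|<1$. Also $|x|+v\le2\delta<1$, so all the factors in
\eqref{ABC} are positive. At $k=h$ the four numbers are at least
$1-2\delta>m$. By induction and Lemma~\ref{cells}(ii), it remains to show for
$k>h$ that $C_k^\pm\ge m$, that $A_k\ge m$ if $a\ge3$, and that $B_k\ge m$ if
$a\ge4$.

\medskip\noindent\textbf{Step 1: $C_k^\pm$.}
By Lemma~\ref{future}, \eqref{crude} and $x<\frac12$,
\begin{equation}\label{C}
\frac{C_k^\pm}{1-2\delta}\ge\frac{1+y-\min\{\kappa,(1+\kappa)y\}}{1+y/2}
\ge\frac{1-\kappa\theta}{1+\theta/2},
\end{equation}
since the middle expression decreases for $y\le\theta$ and increases for
$y\ge\theta$. The last fraction equals
$1-(\kappa+\frac12)/(R_*+\theta+\frac12)$. As $R_*\kappa=1+\theta$ and
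$1+\kappa\le R_*/2$, this is at least $1-1/(R_*+1)$, which exceeds $\mu$ by
\eqref{mu}.

\medskip\noindent\textbf{Step 2: $A_k$, for $a\ge3$.}
Here $y\le\frac25$, so both the fractions $(1+x\mp v)/(1+xy)$ increase with
$x$. By Lemma~\ref{future} we have $x\ge v-2\delta$ with $v\le\delta$, and
$x\ge-\phi-v$ with $v\ge0$. Hence
\begin{equation}\label{AB}
A_k\ge(1-2\delta)\,\frac{1-y+u}{1-\delta y},\qquad
B_k\ge(1-\phi)\,\frac{1-y-u}{1-\phi y}.
\end{equation}
If $a$ is odd, then $u>y/2$, and
\[
\frac{1-y+u}{1-\delta y}>1-\frac y2\ge1-\frac1{2R_*-1}>\mu .
\]
If $a$ is even, then $a\ge d$, and \eqref{worst} with $c=1-\mu<\frac38$ gives
\[
\frac{1-y+u}{1-\delta y}=1-\frac{1-\delta+U}{a-\delta+Y}\ge\mu .
\]
In both cases $A_k\ge m$.

\medskip\noindent\textbf{Step 3: $B_k$, for $a\ge4$.}
By \eqref{crude}, $y+u\le\frac32\cdot\frac27$ if $a$ is even, and
$y+u\le\frac52\cdot\frac29$ if $a$ is odd. When $R_*=3$ this is enough, since
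\eqref{AB} gives
\[
B_k\ge\tfrac49(1-\phi)>\frac{1-\phi}{3-\phi}=1-2\delta>m .
\]

Let $R_*\ge5$, and put $c:=(2-\phi+\kappa)/(R_*-\phi+\theta)$. Then $c<L$: for
$R_*=5$ we have $\theta,\phi>\frac16$ and so
$c<\frac15(2-\frac16+\frac14)=\frac5{12}$, while for $R_*\ge7$ we have
$c<\frac38$. By \eqref{AB} and \eqref{yu}, $B_k\ge(1-\phi)(1-G)$, where
\[
G=\frac{2-\phi+U}{a-\phi+Y}\ \text{ ($a$ odd)},\qquad
G=\frac{1-\phi-U}{a-\phi+Y}\ \text{ ($a$ even)}.
\]
For odd $a$, \eqref{worst} gives $G\le c$. For even $a$ we have $G<\frac12$,
so $G$ increases when we add $1$ to its numerator and $2$ to its denominator.
Since $a+2+Y\ge R_*+\frac12$, this again gives $G\le c$.

It remains to compare two constants. With $\eta:=\kappa\theta$ we have
\begin{align*}
m&=\frac{(R_*-2-\phi)(d-1-\eta)}{(R_*-\phi)(d+\theta)-1}=:\frac N\Delta,\\
(1-\phi)(1-c)&=\frac{(R_*-2-\eta)(d-1-\phi)}{(R_*+\theta)(d-\phi)-1}
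=\frac{N+(d-R_*+1)(\phi-\eta)}{\Delta+(d-R_*)(\theta+\phi)}.
\end{align*}
If $R$ is even, then $d=R_*-1$ and the second is plainly larger. If $R$ is
odd, then $d=R_*+1$ and the second is the mediant of $N/\Delta$ and
$2(\phi-\eta)/(\theta+\phi)$. In this case $\eta<\phi<\theta$, and
\[
\frac{2(\phi-\eta)}{\theta+\phi}>\frac\phi\theta-\kappa
>\frac R{R+1}-\frac1{R-1}>\Bigl(1-\frac2R\Bigr)\frac R{R+1}>m .
\]
So $B_k\ge m$ in both cases. \hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{T2}}
Take $h=0$, $R_*=3$, $d=4$ and $\phi=1-w$ in \eqref{consts}. Then
\[
\theta=0.3027\ldots,\quad \kappa=0.4342\ldots,\quad
\delta=0.3874\ldots,\quad \mu=0.7326\ldots,
\]
and \eqref{small} shows that $m/4$ is the constant in the theorem. The
preceding arguments for $R=2$ used two properties that may now fail:
$\alpha_k\le\frac12$, and $a_k=2\Rightarrow\ve_{k+1}=1$.

Call $k\ge1$ \emph{special} if $a_k=2$ and $\ve_{k+1}=-1$, or equivalently if
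$\alpha_{k-1}>\frac12$. For special $k$ the number $x_{k-1}$ must be positive,
and $\alpha_k=2-1/\alpha_{k-1}<2-1/w=1/(3+w)$. Hence
\begin{equation}\label{special}
\ve_k=1\quad\text{and}\quad a_{k+1}\ge4\qquad\text{for special }k .
\end{equation}

Lemma~\ref{future} still holds. Its first inequality is immediate from
$x_k\ge-\phi$. The rest of its proof changes only in the last step, when $k+1$
is special, and then
\[
\alpha_k+v_k\le\alpha_k(1+\alpha_{k+1})=3\alpha_k-1<3w-1<\tfrac34<2\delta .
\]

Lemma~\ref{past} still holds, provided that $L=\kappa$ is replaced by
$\frac13$ at special $k$. We check the two new cases in the induction. If $k$
is special, then $k-1$ is not, and \eqref{special} gives $y_k\le\frac12$. As
before $|u_k|\le\kappa y_k$. By \eqref{worst} at $k-1$ and $3\kappa=1+\theta$,
\[
U_k-\tfrac13Y_k=\frac{\frac13+U_{k-1}}{2+Y_{k-1}}
\le\frac{\frac13+\kappa}{2+\theta}=\tfrac13=\kappa-\tfrac13\theta .
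\]
If instead $k-1$ is special, then $a_k\ge4$. The two appeals to \eqref{worst}
in the inductive step can then be replaced by the direct estimates
\[
\frac{1+U}{a+Y}\le\frac13<\kappa\ \text{ ($a$ odd)},\qquad
\frac{L+U}{a+Y}\le\frac47\kappa<\kappa-L\theta\ \text{ ($a$ even)}.
\]

Now repeat the proof of Theorem~\ref{T3}. In Step 1 we use $x<w$, so that the
denominators in \eqref{C} become $1+wy$ and $1+w\theta$, and we have
$(1-\kappa\theta)/(1+w\theta)=0.7385\ldots>\mu$. Step 2 uses \eqref{worst}
only with $c=1-\mu<\frac13$. Step 3 does not use it at all when $R_*=3$.
Lemma~\ref{cells} therefore gives $\gamma_*\notin\Z+\alpha\Z$ and
$M(\alpha,\gamma_*)\ge m/4$. \hfill$\blacksquare$

\end{document}
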